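\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}

\begin{document}

\title[Extension operators and $AE(0)$-spaces]{Regular extension operators and $AE(0)$-spaces without inverse systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Valov's theorem that $AE(0)$-spaces are
characterized by the existence of regular extension operators with
compact supports, for real-valued as well as for vector-valued
functions. In one direction the operator is given by a single integral
over $[0,1]$. In the other, the operator provides a system of equations
defining the space, and a map is extended by solving these equations
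countably many at a time.
\end{abstract}

\maketitle

\section{Introduction}

All spaces below are Tychonoff, $X$ is a non-empty space, and $E$ is a
real locally convex space. Single-valued maps are continuous unless we
say otherwise. We write $C(X,E)$ for the space of maps from $X$ to $E$
and $C^*(X,E)$ for its subspace of bounded maps, and we omit $E$ when
$E=\R$. Let $\mu$ be an $E$-valued linear map, with no continuity
assumed, on one of these two spaces. Its {\em support} $s(\mu)$ consists
of the points of $\beta X$ each of whose neighborhoods $U$ admits an $f$
that vanishes on $X\setminus U$ and satisfies $\mu(f)\neq0$. For
$X\subset Y$, a linear operator $u\colon C(X,E)\to C(Y,E)$ is an {\em
extension operator} if $u(f)|X=f$ for all $f$. It is {\em regular} if
$u(f)(Y)\subset\cconv f(X)$ for all $f$, and it {\em has compact
supports} if, for each $y\in Y$, the support of $f\mapsto u(f)(y)$ lies
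in $X$. The same terms apply to operators $C^*(X,E)\to C^*(Y,E)$.

A compactum admitting a regular extension operator $C(X)\to C(Y)$ for
every compact $Y\supset X$ is called a Dugundji space
(Pe{\l}czy\'nski \cite{p}). By a theorem of Haydon \cite{ha}, these are
exactly the compact absolute extensors in dimension $0$. Chigogidze
\cite{ch} defined $AE(0)$-spaces without assuming compactness, and Valov
\cite[Theorems 4.1 and 4.2]{v} carried Haydon's theorem over to this
class: {\em $X$ is an $AE(0)$-space precisely when each $C$-embedding
$X\subset Y$ admits a regular extension operator with compact supports.
Here one may equally use $C(X)$, or $C^*(X)$, or the spaces $C^*(X,E)$
for all complete $E$.} Our purpose is to give a simpler proof of this
result (Theorem~\ref{main}). The proof covers unbounded vector-valued
functions at no extra cost.

To pass from operators to the $AE(0)$ property, Valov follows Haydon in
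representing $X$ as the limit of a transfinite inverse system. He shows
that the spaces of the system are closed in powers of $\R$, that the
projections are functionally open, and that the short projections are
pullbacks of maps between Polish spaces. He then applies Chigogidze's
results on $0$-soft maps. For the converse, he obtains a Milyutin map
onto a power of $\R$ from results of Choban on metrizable spaces and
perfect maps and from Pe{\l}czy\'nski's theorem on products of averaging
operators. The vector-valued case needs in addition Banakh's results on
barycenters. None of these steps or results is used here. The only
substantial facts we quote are the Riesz representation theorem, the
dominated convergence theorem, and the countable chain condition for
products of separable spaces.

Section 2 contains standard facts about supports and $0$-dimensional
spaces. In Section 3 we write down {\em a Milyutin map onto $\R^A$ whose
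averaging operator is one Riemann integral}
(Proposition~\ref{milyutin}). Combining two binary expansions and
integrating out one variable is in the spirit of the classical proofs of
Milyutin's lemma \cite{mil,p}, and Ditor \cite{d} showed that regular
averaging operators between metric compacta can always be written as
integrals over $[0,1]$. What saves work here is that one parameter serves
all coordinates and all complete spaces $E$ at once.

The theorem is proved in Section 4. The main point is that {\em an
extension operator for $X\subset\R^A$ exhibits $X$ as the solution set of
equations $v_\alpha=0$, $\alpha\in A$, each involving countably many
variables, and its supports tell us how to solve more of these equations
without disturbing those already solved}. The vanishing of $v_\alpha$ is
the familiar equality case of the Cauchy--Schwarz inequality for a
probability measure. Closing off countable sets of coordinates and
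selecting along a transfinite sequence are ideas that go back to
\cite{ha} and Michael \cite{m}, and our admissible sets are a simpler
relative of those in \cite{v}. The deduction of extension operators from
a Milyutin map is also the usual one, see \cite{v} and
\cite[Proposition 3.7]{br}. Unlike the proof in \cite{v}, ours does not
yield a spectral representation of $X$, which the theorem does not
require.

\section{Supports and $0$-dimensional spaces}

Let $\mu$ be a regular functional on $C^*(X)=C(\beta X)$, that is,
$\mu(\varphi)\in\cconv\varphi(X)$ for all $\varphi$. Then $\mu$ is
positive and $\mu(1)=1$. By the Riesz theorem it is a Radon probability
measure on $\beta X$, and $s(\mu)$ is the support of this measure. So if
$s(\mu)\subset X$, then $s(\mu)$ is a non-empty compact subset of $X$,
and for every non-negative $\varphi\in C^*(X)$
\begin{equation}\label{supp}
\mu(\varphi)=0\quad\Longleftrightarrow\quad\varphi\text{ vanishes on }s(\mu).
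\end{equation}

The next lemma is classical. We use the fact that, in a product of
separable spaces, every disjoint family of non-empty open sets is
countable \cite[Corollary 2.3.18]{e}.

\begin{lem}\label{count}
Let $f$ be a map from a product of separable spaces to a pseudometric
space $(M,d)$. Then there is a countable set $B$ of indices such that
$d(f(z),f(z'))=0$ whenever $z|B=z'|B$.
\end{lem}

\begin{proof}
For each $n\geq1$ take a maximal disjoint family of non-empty basic open
boxes whose images have diameter $\leq1/n$. This family is countable and
has dense union. Let $B$ be the set of indices restricted by some box of
some of these families. Given $z|B=z'|B$, let $\theta(w)$ be the point
that agrees with $w$ on $B$ and with $z'$ elsewhere. The map $\theta$
sends each of our boxes into itself. Hence $d(f(w),f(\theta(w)))\leq1/n$
on a dense set, and so everywhere, for every $n$. Finally,
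$\theta(z)=z'$.
\end{proof}

As in \cite{v}, a space $Z$ is {\em $0$-dimensional} if
$\dim\beta Z=0$. Equivalently, any two disjoint zero-sets of $Z$ are
separated by a clopen set \cite[Section 6.2]{e}.

\begin{lem}\label{zero}
A space $Z$ is $0$-dimensional if and only if each of its cozero-sets is
a countable union of clopen sets. In that case, for every countable cover
$\{W_m\}$ of $Z$ by cozero-sets there is a partition $\{V_m\}$ of $Z$
into clopen, possibly empty, sets with $V_m\subset W_m$.
\end{lem}

\begin{proof}
If $Z$ is $0$-dimensional, then $\{\varphi>0\}$ is the union of clopen
sets inserted between $\{\varphi\geq1/n\}$ and $\{\varphi>0\}$,
$n\geq1$. If cozero-sets are countable unions of clopen sets, then
$\{W_m\}$ is refined by a sequence of clopen sets covering $Z$.
Subtracting from each term its predecessors and grouping the resulting
sets gives $\{V_m\}$. Applied to the complements of two disjoint
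zero-sets, this separates them by a clopen set.
\end{proof}

The following is Michael's $0$-dimensional selection theorem \cite{m},
with its usual proof. Cozero-sets take the place of paracompactness.

\begin{lem}\label{select}
Let $Z$ be $0$-dimensional and let $\Psi(z)$, $z\in Z$, be non-empty
closed subsets of a Polish space $M$. Suppose that
$\{z:\Psi(z)\cap U\neq\varnothing\}$ is a cozero-set for every open
$U\subset M$. Then there is a map $k\colon Z\to M$ with
$k(z)\in\Psi(z)$ for all $z$.
\end{lem}

\begin{proof}
Fix a complete metric $d<1$ on $M$ and a countable dense set
$Q\subset M$. We construct maps $k_n\colon Z\to M$ with
$d(k_n(z),\Psi(z))<2^{-n}$ for all $z$, starting from a constant map
$k_0$. Given $k_n$, the cozero-sets
\[
W_m=\{z: d(m,\Psi(z))<2^{-n-1}\text{ and }d(m,k_n(z))<2^{-n}\},\qquad m\in Q,
\]
cover $Z$. Take $\{V_m\}$ from Lemma~\ref{zero} and put $k_{n+1}=m$ on
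$V_m$. Since $d(k_{n+1},k_n)<2^{-n}$, the maps $k_n$ converge uniformly,
and their limit is the required map.
\end{proof}

\section{An explicit Milyutin map}

We first recall the integral to be used. Let $E$ be complete, and let
$\kappa\colon[0,1]\to E$ be a possibly discontinuous function with
one-sided limits at every point. By compactness of $[0,1]$, for each
continuous seminorm $\rho$ the function $\kappa$ is a uniform
$\rho$-limit of step functions. Its Riemann sums therefore form a Cauchy
net, whose limit is denoted by $\int_0^1\kappa(t)\,dt$. Passing to the
limit in the sums shows that the integral is linear in $\kappa$, belongs
to $\cconv\kappa([0,1])$, and satisfies
$\rho(\int\kappa)\leq\int\rho(\kappa)$.

\begin{pro}\label{milyutin}
For every set $A$ there are a $0$-dimensional space $Z$, a map
$p\colon Z\to\R^A$, and non-empty compact sets $K_y\subset p^{-1}(y)$,
$y\in\R^A$, with the following property. For each complete $E$ there is a
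linear operator $w\colon C(Z,E)\to C(\R^A,E)$ such that
$w(F)(y)\in\cconv F(K_y)$ for all $F$ and $y$.
\end{pro}

\begin{proof}
Let $S=\mathbb Z\times\{0,1\}^{\mathbb N}$, and let $q\colon S\to\R$ be
the map $q(n,\varepsilon)=n+\sum_{i\geq1}\varepsilon_i2^{-i}$. Binary
expansion,
\[
\sigma(\xi)=\bigl(\lfloor\xi\rfloor,\
(\lfloor2^i\xi\rfloor-2\lfloor2^{i-1}\xi\rfloor)_{i\geq1}\bigr),\qquad \xi\in\R,
\]
is a discontinuous right inverse of $q$. Looking at each coordinate of
$\sigma$, we see that $\sigma$ has one-sided limits everywhere, is
continuous except at the dyadic rationals, and sends bounded sets into
compact sets.

Put $Z=S^A\times S$. By Lemma~\ref{count}, a cozero-set of $Z$ is the
preimage of an open subset of a countable subproduct, and such a
subproduct has a countable clopen base. So $Z$ is $0$-dimensional by
Lemma~\ref{zero}. For $(a,b)\in Z$, $y\in\R^A$ and $t\in[0,1]$ let
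\[
p(a,b)=\bigl(q(a_\alpha)-q(b)\bigr)_{\alpha\in A},\qquad
\gamma(y,t)=\bigl((\sigma(y_\alpha+t))_{\alpha\in A},\ \sigma(t)\bigr).
\]
Then $p(\gamma(y,t))=y$, so the closure $K_y$ of
$\{\gamma(y,t):t\in[0,1]\}$ is a compact subset of $p^{-1}(y)$. The
function $t\mapsto\gamma(y,t)$ has one-sided limits because each of its
coordinates does. Hence we may define
\begin{equation}\label{w}
w(F)(y)=\int_0^1F(\gamma(y,t))\,dt .
\end{equation}
This expression is linear in $F$ and lies in $\cconv F(K_y)$.

It remains to check that $w(F)$ is continuous with respect to each
continuous seminorm $\rho$ on $E$. By Lemma~\ref{count} there is a
countable $B\subset A$ such that $\rho(F(a,b)-F(a',b))=0$ whenever
$a|B=a'|B$. Thus $\rho(w(F)(y)-w(F)(y'))=0$ whenever $y|B=y'|B$, and it
is enough to consider the metrizable subspace
$\R^B\times\{0\}\subset\R^A$. Let $y^n\to y$ in this subspace. Each
coordinate of $y^n$ is bounded in $n$, so all the points $\gamma(y^n,t)$
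and $\gamma(y,t)$ lie in one compact subset of $Z$, on which
$\rho\circ F$ is bounded. For all but countably many $t$, none of the
numbers $y_\alpha+t$, $\alpha\in B$, is a dyadic rational, and then
$\gamma(y^n,t)\to\gamma(y,t)$. By dominated convergence,
\[
\rho\bigl(w(F)(y^n)-w(F)(y)\bigr)\leq
\int_0^1\rho\bigl(F(\gamma(y^n,t))-F(\gamma(y,t))\bigr)\,dt\to0.\qedhere
\]
\end{proof}

\section{$AE(0)$-spaces and extension operators}

Let $Z_0\subset Z$. A map $g\colon Z_0\to X$ is {\em $Z$-normal} if
$\varphi\circ g$ has a continuous extension over $Z$ for every
$\varphi\in C(X)$. Following \cite{ch}, $X$ is an {\em $AE(0)$-space} if,
whenever $Z$ is $0$-dimensional and $Z_0\subset Z$, each $Z$-normal map
$Z_0\to X$ extends to a map $Z\to X$.

\begin{thm}[Valov]\label{main}
Each of the following properties of a space $X$ implies the others. In
{\rm(ii)--(v)}, $Y$ runs over all spaces containing $X$ as a $C$-embedded
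subspace, and $E$ over all complete locally convex spaces.
\begin{itemize}
\item[(i)] $X\in AE(0)$.
\item[(ii)] There is a regular extension operator $C(X)\to C(Y)$ with
compact supports.
\item[(iii)] There is such an operator $C^*(X)\to C^*(Y)$.
\item[(iv)] There is such an operator $C^*(X,E)\to C^*(Y,E)$.
\item[(v)] There is such an operator $C(X,E)\to C(Y,E)$.
\end{itemize}
\end{thm}

Conditions (i)--(iv) are those of \cite{v}. We add (v) because it is what
the proof gives.

\begin{proof}
Put $A=C(X)$ and identify $X$ with its image in $\R^A$ under
$x\mapsto(\varphi(x))_{\varphi\in A}$. Every element of $C(X)$ is now the
restriction of a coordinate function. Hence $X$ is $C$-embedded in
$\R^A$, and
\begin{equation}\label{normal}
g\colon Z_0\to X\text{ is $Z$-normal}\iff g\text{ extends to a map }Z\to\R^A.
\end{equation}

\medskip
$(i)\Rightarrow(v)$ Take $Z$, $p$, $K_y$ and $w$ from
Proposition~\ref{milyutin}. By \eqref{normal}, the restriction
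$p\colon p^{-1}(X)\to X$ is $Z$-normal, so it extends to a map
$r\colon Z\to X$. If $X$ is $C$-embedded in $Y$, then the identity of $X$
is $Y$-normal, so it extends to a map $j\colon Y\to\R^A$. Define a linear
operator $u\colon C(X,E)\to C(Y,E)$ by $u(f)=w(f\circ r)\circ j$. Then
\[
u(f)(y)\in\cconv f(L_y),\qquad\text{where }L_y=r(K_{j(y)})\subset X
\text{ is compact}.
\]
In particular, $u$ is regular. If $f$ vanishes on $L_y$, then
$u(f)(y)=0$, so the support of $f\mapsto u(f)(y)$ lies in $L_y$. For
$y\in X$ we have $L_y=\{y\}$, and so $u(f)(y)=f(y)$.

\medskip
$(v)\Rightarrow(ii)\Rightarrow(iii)$ and
$(v)\Rightarrow(iv)\Rightarrow(iii)$ These follow by taking $E=\R$ or by
restricting the operator to bounded functions. Indeed, a regular operator
sends bounded functions to bounded ones, and restriction does not enlarge
supports.

\medskip
$(iii)\Rightarrow(i)$ Let $u\colon C^*(X)\to C^*(\R^A)$ be a regular
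extension operator with compact supports. For $y\in\R^A$ let $\Phi(y)$ be
the support of the functional $\mu_y(\varphi)=u(\varphi)(y)$. It is a
non-empty compact subset of $X$, and $\Phi(x)=\{x\}$ for $x\in X$. For
$\alpha\in A$ define $\varphi_\alpha\in C^*(X)$ by
$\varphi_\alpha(x)=\arctan x_\alpha$, and let
\begin{align*}
v_\alpha(y)&=\mu_y\bigl((\varphi_\alpha-\arctan y_\alpha)^2\bigr)\\
&=u(\varphi_\alpha^2)(y)-2u(\varphi_\alpha)(y)\arctan y_\alpha+(\arctan y_\alpha)^2 .
\end{align*}
The second line shows that $v_\alpha$ is continuous on $\R^A$. The first
line and \eqref{supp} show that
\begin{equation}\label{v}
v_\alpha(y)=0\quad\Longleftrightarrow\quad x_\alpha=y_\alpha\text{ for all }x\in\Phi(y).
\end{equation}
Consequently,
\begin{equation}\label{X}
X=\{y\in\R^A:v_\alpha(y)=0\text{ for all }\alpha\in A\}.
\end{equation}
Indeed, each $x\in X$ satisfies these equations because $\Phi(x)=\{x\}$,
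and a solution $y$ coincides with every point of the non-empty set
$\Phi(y)\subset X$.

By Lemma~\ref{count}, $v_\alpha$ depends only on the coordinates in a
countable set $N(\alpha)\subset A$. Call $B\subset A$ {\em admissible} if
$N(\alpha)\subset B$ for all $\alpha\in B$. Unions of admissible sets are
admissible, and iterating $N$ shows that each index lies in a countable
admissible set. So $A=\bigcup_{\lambda<\tau}D_\lambda$ for some ordinal
$\tau$ and some countable admissible sets $D_\lambda$. The sets
$B_\lambda=\bigcup_{\eta<\lambda}D_\eta$, $\lambda\leq\tau$, are
admissible too.

Now let $Z$ be $0$-dimensional and $g\colon Z_0\to X$ be $Z$-normal.

\medskip\noindent
{\em Claim. There are maps $h_\lambda\colon Z\to\R^A$,
$\lambda\leq\tau$, such that}
\begin{itemize}
\item[(a)] $h_\lambda|Z_0=g$;
\item[(b)] $v_\alpha\circ h_\lambda=0$ {\em for all} $\alpha\in B_\lambda$;
\item[(c)] $h_\lambda(z)|B_\eta=h_\eta(z)|B_\eta$ {\em for all $z\in Z$
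and} $\eta<\lambda$.
\end{itemize}

\medskip
We argue by transfinite induction. The map $h_0$ is provided by
\eqref{normal}.

Suppose $h_\lambda$ is constructed, $\lambda<\tau$, and let
$\pi\colon X\to\R^{D_\lambda}$ be the projection. The sets
$\Psi(z)=\pi\bigl(\Phi(h_\lambda(z))\bigr)$ are non-empty and compact. An
open subset $U$ of the Polish space $\R^{D_\lambda}$ has the form
$\{\psi>0\}$ with $\psi\geq0$ bounded and continuous. By \eqref{supp},
\[
\{z:\Psi(z)\cap U\neq\varnothing\}=\{z:u(\psi\circ\pi)(h_\lambda(z))>0\},
\]
which is a cozero-set. So Lemma~\ref{select} gives a continuous selection
$k$ of $\Psi$. Let $h_{\lambda+1}(z)$ be $h_\lambda(z)$ with its
coordinates in $D_\lambda$ replaced by those of $k(z)$. This defines a
map $h_{\lambda+1}\colon Z\to\R^A$.

Fix $z\in Z$ and choose $x\in\Phi(h_\lambda(z))$ with $\pi(x)=k(z)$. By
(b) and \eqref{v}, $x$ agrees with $h_\lambda(z)$ on $B_\lambda$. It
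follows that $h_{\lambda+1}(z)$ agrees with $x$ on the whole of
$B_{\lambda+1}=B_\lambda\cup D_\lambda$. In particular it agrees with
$h_\lambda(z)$ on $B_\lambda$, which gives (c). Since $B_{\lambda+1}$ is
admissible and $x\in X$, we have
$v_\alpha(h_{\lambda+1}(z))=v_\alpha(x)=0$ for $\alpha\in B_{\lambda+1}$,
which is (b). If $z\in Z_0$, then $\Phi(h_\lambda(z))=\{g(z)\}$, so
$x=g(z)$ and no coordinate has changed. This is (a).

For a limit ordinal $\lambda$, let $h_\lambda(z)$ agree with $h_\eta(z)$
on $B_\eta$ for each $\eta<\lambda$, and with $h_0(z)$ outside
$B_\lambda$. This is consistent by (c). Every coordinate of $h_\lambda$
is a coordinate of an earlier map, so $h_\lambda$ is continuous and
satisfies (a) and (c). Each $\alpha\in B_\lambda$ lies in some $B_\eta$,
$\eta<\lambda$. Then $N(\alpha)\subset B_\eta$, whence
$v_\alpha\circ h_\lambda=v_\alpha\circ h_\eta=0$. The claim is proved.

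\medskip
Since $B_\tau=A$, condition (b) and \eqref{X} show that $h_\tau$ maps $Z$
into $X$. By (a), it extends $g$.
\end{proof}

The compact case is the harder half of Haydon's theorem.

\begin{cor}[Haydon]
If $X$ is a Dugundji space, then every map into $X$ from a closed subset
of a $0$-dimensional compactum $Z$ extends over $Z$.
\end{cor}

\begin{proof}
For $X\subset Y$, a regular extension operator $C(X)\to C(\beta Y)=C^*(Y)$
has compact supports because $\beta X=X$. So $X$ satisfies condition
(iii) of Theorem~\ref{main}, and $X\in AE(0)$. By the Tietze theorem,
maps defined on closed subsets of $Z$ are $Z$-normal.
\end{proof}

\end{document}
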